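# A short proof of Blanc's theorem on the topological K-theory of dg categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the main theorem of Blanc's *Topological K-theory of complex noncommutative spaces*. For an arbitrary affine scheme of finite type, smooth or not, one Koszul complex exhibits the comparison map to topological K-theory as a retract of an equivalence. This replaces resolution of singularities, proper hyperdescent, motivic duality and cdh descent. The Chern character is obtained by integrating forms over semialgebraic simplices.

## 1. Introduction

Write $E^Z$ for the spectrum of maps from a space $Z$ to a spectrum $E$. The variable $u$ has homological degree $-2$.

**Theorem** (Blanc [Bl, Theorem 1.1]). *There is a functor $K^{\rm top}$ from small dg categories over $\mathbb C$ to spectra with the following properties.*

**(a)** *$K^{\rm top}(\mathbb C)\simeq KU$.*

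**(b)** *For every separated $\mathbb C$-scheme $X$ of finite type, there is a natural equivalence $K^{\rm top}(\operatorname{Perf}X)\simeq KU^{X(\mathbb C)}$.*

**(c)** *$K^{\rm top}$ commutes with filtered colimits, is Morita invariant, and sends exact sequences to cofibre sequences.*

**(d)** *There is a commutative square, natural in the dg category $T$,*
$$
\begin{array}{ccc}
K(T)&\xrightarrow{\ \rm ch\ }&HN(T)\\
\downarrow&&\downarrow\\
K^{\rm top}(T)&\xrightarrow{\rm ch^{top}}&HP(T).
\end{array}
$$
*For $X$ as in (b), there is a natural equivalence $HP(\operatorname{Perf}X)\simeq\mathbb C[u^{\pm1}]^{X(\mathbb C)}$ which, together with (b), identifies $\rm ch^{top}$ with the usual topological Chern character.*

### Previous proofs

Blanc's proof rests on a *restriction theorem*: the topological realization of a presheaf depends only on its values on smooth schemes. He deduces this from resolution of singularities and a proper hyperdescent theorem, which he proves using Lurie's proper base change. An earlier version is in Friedlander–Walker [FW2]. The restriction theorem enters his proofs of (a), (b) and (d).

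Antieau and Heller [AH, §2] gave a second proof of (b) for smooth quasi-projective $X$. It combines the restriction theorem with Friedlander and Walker's comparison theorem for such varieties. They also gave a concise form of Blanc's motivic argument for smooth $X$ [AH, §4]. Aoki [Ao] reconstructed semi-topological K-theory by solidification. I know of no proof of the full theorem simpler than Blanc's with these improvements. Later work such as [Ko] quotes the theorem from [Bl].

### What is new

The proof below is new and uses no result of [Bl].

| Part | Known proof | This proof |
|---|---|---|
| (a) | The restriction theorem removes negative K-theory. | Inverting the Bott element kills each Postnikov layer (Lemma 2). |
| (b) | Restriction theorem, stable motivic homotopy category, representability of $KH$, Riou's duality, Haesemeyer's cdh descent. | Transfer along the Koszul complex of a graph (Proposition 6), then Zariski descent. |
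| (d) | Restriction theorem, Kassel's Künneth formula for $HP$, proper and cdh descent. | The formulas of Stokes and Fubini (Lemma 7), then a dimension count. |

The main new idea is Proposition 6. The functor we obtain is Blanc's (§7).

Part (d) includes the classical fact that periodic cyclic homology computes Betti cohomology. For smooth varieties this is Grothendieck's comparison theorem. Like Blanc, we import this fact. We need it only as an equality of dimensions, (H2) below, in the last step. Its standard proof is the only place where resolution of singularities enters, even implicitly.

Several ideas are borrowed.

- Realization by topological simplices is due to Friedlander–Walker [FW1]. We use a semialgebraic variant.
- The class of the diagonal was used to invert comparison maps for smooth projective varieties in [FW1, Wa].
- Lemma 3 is the standard argument for Karoubi–Villamayor K-theory [We, IV.11].
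- Lemma 5 is an elementary relative of the nil-invariance theorems in [Ko, Ao], which also exploit the contractibility of the additive group.

## 2. Standard inputs

We work in the ∞-categories of spaces, spectra and complexes. Unadorned tensor products of algebras, dg categories and complexes are over $\mathbb C$. Geometric realization $|-|$ commutes with tensor products, with finite products of spaces, and with $\Omega^\infty$ on connective spectra. A functor is *localizing* if it is Morita invariant and sends exact sequences to cofibre sequences. Semialgebraic sets are locally closed in Euclidean space, and semialgebraic maps are continuous.

**(K1)** Nonconnective K-theory is localizing, commutes with filtered colimits, and is lax symmetric monoidal [Sch, BGT1, BGT2]. For an ordinary commutative ring, the ring spectrum $\tau_{\ge0}K$ is the group completion of the groupoid of finitely generated projective modules [GGN].

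**(K2)** For a connective dg algebra $R$, let $GL_r(R)\subset\Omega^\infty M_r(R)$ consist of the components invertible over $\pi_0R$, and put $GL=\operatorname{colim}_r GL_r$. The natural map $BGL(R)\to\Omega^\infty\tau_{\ge1}K(R)$ is acyclic, being the plus construction [EKMM, VI.7].

**(K3)** If $E$ is localizing, then $X\mapsto E(\operatorname{Perf}X)$ satisfies Zariski descent on schemes of finite type. This is the Mayer–Vietoris argument of [TT].

Let $\mathcal S(Z)$ be the ring of complex-valued semialgebraic functions on a semialgebraic set $Z$.

**(S1)** If $V\subset Z$ is closed and semialgebraic, then $\mathcal S(Z)\to\mathcal S(V)$ is onto. For $t\in\mathcal S(Z)$, we have $\mathcal S(Z)[1/t]=\mathcal S(\{t\ne0\})$ [BCR, 2.6.9 and 2.6.4].

**(S2)** A semialgebraic set has the homotopy type of a finite complex. For semialgebraic $Y,Z$, the simplicial set of semialgebraic maps $Z\times\Delta^\bullet\to Y$ includes by a weak equivalence into that of continuous maps. These are consequences of triangulation [BCR, Ch. 9; DK, Ch. III].

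The remaining inputs are used only for (d).

**(S3)** A semialgebraic map $f:\Delta^m\to\mathbb R^N$ is smooth outside a nowhere dense closed semialgebraic set. Pullbacks of smooth $m$-forms are absolutely integrable, and $\int_{\Delta^m}f^*d\eta=\int_{\partial\Delta^m}f^*\eta$ for every smooth $(m-1)$-form $\eta$ [HLTV, §§2.1 and 3].

**(H1)** The mixed complex $\operatorname{Mix}(T)$ is a localizing, symmetric monoidal functor of $T$ [Ke, CT]. We have $HN(T)=\operatorname{Mix}(T)[[u]]$ and $HP(T)=\operatorname{Mix}(T)((u))$, with differential $b+uB$. The Chern character $K\to HN$ is lax symmetric monoidal and lifts the Dennis trace [CT, BGT2]. For a commutative algebra $D$ with de Rham algebra $\Omega_D$, the Hochschild–Kostant–Rosenberg (HKR) map
$$\operatorname{Mix}(D)\to\Big(\bigoplus_p\Omega_D^p[p],\ b=0,\ B=d\Big)$$
is a natural map of commutative algebras in the ∞-category of mixed complexes [TV, MRT].

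**(H2)** If $A$ is a finitely generated commutative $\mathbb C$-algebra with space of complex points $V$, then
$$\dim HP_j(A)=\sum_{i\equiv j\ (2)}\dim H^i(V;\mathbb C).$$
This is the theorem of Feigin–Tsygan [FT] combined with [Ha, IV.1.1].

## 3. The functor, and parts (a) and (c)

Put $\mathcal S_m(Z)=\mathcal S(Z\times\Delta^m)$ and $\mathcal S_m=\mathcal S(\Delta^m)$. These form simplicial rings. An *$\mathcal S$-algebra* is a simplicial connective commutative dg algebra $R_\bullet$ with a map $\mathcal S_\bullet\to R_\bullet$. For a simplicial dg algebra or dg category, put
$$k(R_\bullet)=|K(R_\bullet)|,\qquad k_{\ge j}(R_\bullet)=|\tau_{\ge j}K(R_\bullet)|.$$
Note that truncation is applied *before* realization.

**Lemma 1.** *We have $K_0(\mathcal S_m)=\mathbb Z$, and $k_{\ge0}(\mathcal S_\bullet)\simeq ku$ as ring spectra.*

*Proof.* Let $e$ be an idempotent matrix over $\mathcal S_m$. Fix $x_0\in\Delta^m$, and put $e_s(x)=e(sx+(1-s)x_0)$ for $s\in[0,1]$. By uniform continuity, the matrix
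$$g=e_se_{s'}+(1-e_s)(1-e_{s'})$$
is invertible whenever $|s-s'|$ is small enough. It satisfies $ge_{s'}=e_sg$. Thus $e$ is conjugate to a constant matrix, and every finitely generated projective $\mathcal S_m$-module is free.

The groupoid of these modules is therefore $\coprod_rBGL_r(\mathcal S_m)$. By (S2), its realization in $m$ is $\coprod_rBGL_r(\mathbb C)$, with the usual topology, direct sum and tensor product. Group completion commutes with realization, and the group completion of this space is $ku$. ∎

Choose a generator $\beta\in\pi_2ku$. By (K1) and Lemma 1, $k(T\otimes\mathcal S_\bullet)$ is a $ku$-module. Define
$$K^{\rm st}(T)=k(T\otimes\mathcal S_\bullet),\qquad K^{\rm top}(T)=K^{\rm st}(T)[\beta^{-1}].$$
Simplicial degree zero gives a map $K(T)\to K^{\rm st}(T)\to K^{\rm top}(T)$.

**Proof of (c).** Each functor $T\mapsto K(T\otimes\mathcal S_m)$ has the three required properties by (K1). They are preserved by realization and by inverting $\beta$. ∎

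Call a map of $ku$-modules a *$\beta$-equivalence* if it becomes an equivalence after inverting $\beta$.

**Lemma 2.** *Let $R_\bullet$ be an $\mathcal S$-algebra, or be of the form $T\otimes\mathcal S_\bullet$. For every $j\in\mathbb Z$, the map $k_{\ge j}(R_\bullet)\to k(R_\bullet)$ is a $\beta$-equivalence.*

*Proof.* The cofibre of $k_{\ge i+1}(R_\bullet)\to k_{\ge i}(R_\bullet)$ is $|\Sigma^iHK_i(R_\bullet)|$. The connective ring $\tau_{\ge0}K(\mathcal S_m)$ acts on the Eilenberg–Mac Lane spectrum $HK_i(R_m)$ through $HK_0(\mathcal S_m)=H\mathbb Z$, naturally in $m$. So $ku$ acts on the cofibre through $H\mathbb Z$, and $\beta$ acts by zero. Hence all the maps $k_{\ge i+1}\to k_{\ge i}$ are $\beta$-equivalences. Their colimit as $i\to-\infty$ is $k$. ∎

**Proof of (a).** By Lemmas 1 and 2, $K^{\rm top}(\mathbb C)\simeq ku[\beta^{-1}]=KU$. ∎

## 4. Reduction to invertible matrices

Lemma 2 lets us work with $k_{\ge1}$, which has a concrete description.

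**Lemma 3.** *For an $\mathcal S$-algebra $R_\bullet$, there is a natural equivalence $B|GL(R_\bullet)|\simeq\Omega^\infty k_{\ge1}(R_\bullet)$.*

*Proof.* Acyclicity is tested on homology with local coefficients, so it is preserved by realization. Thus (K2) gives an acyclic map $B|GL(R_\bullet)|\to\Omega^\infty k_{\ge1}(R_\bullet)$.

The fundamental group of the source is a quotient of $GL(\pi_0R_0)$. Every elementary matrix $e_{ij}(a)$ dies in it: if $s\in\mathcal S_1$ is the coordinate on $\Delta^1=[0,1]$, then $e_{ij}(sa)$ joins it to $1$. By Whitehead's lemma, the fundamental group is abelian. An acyclic map is onto on $\pi_1$ with perfect kernel, so ours is an isomorphism on $\pi_1$. It is therefore an equivalence. ∎

### Slant products

Let $Z_m$ be the set of semialgebraic maps $\Delta^m\to Z$. Then $|Z_\bullet|\simeq Z$ by (S2). Each $\sigma\in Z_m$ gives an $\mathcal S_m$-algebra map
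$$\mathcal S_m(Z)\to\mathcal S_m,\qquad f\mapsto\big(x\mapsto f(\sigma(x),x)\big).$$
Realizing the resulting maps $(Z_m)_+\wedge K(\mathcal S_m(Z))\to K(\mathcal S_m)$ gives the *slant product* and its adjoint
$$Z_+\wedge k(\mathcal S_\bullet(Z))\to k(\mathcal S_\bullet),\qquad 
\mathrm{ev}_Z:k(\mathcal S_\bullet(Z))\to k(\mathcal S_\bullet)^Z.$$

The construction also applies to $k_{\ge j}$. For $j=0$, it sends a projective $\mathcal S(Z)$-module to the class of its vector bundle in $ku^0(Z)$. Indeed, assigning to each simplex the pullback of the bundle defines the classifying map of that bundle.

The same formula works with a commutative coefficient algebra $A$ and a semialgebraic parameter space $Y$. It gives a natural $k(A\otimes\mathcal S_\bullet(Y))$-linear map
$$Z_+\wedge k(A\otimes\mathcal S_\bullet(Y\times Z))\to k(A\otimes\mathcal S_\bullet(Y)).\tag{1}$$

**Lemma 4.** *The map $\mathrm{ev}_Z$ induces an equivalence $k(\mathcal S_\bullet(Z))[\beta^{-1}]\simeq KU^Z$.*

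*Proof.* Consider $k_{\ge1}(\mathcal S_\bullet(Z))\to k_{\ge1}(\mathcal S_\bullet)^Z$. By Lemma 3, applying $\Omega^{\infty+1}$ gives the evident map
$$\operatorname{colim}_r\big|\operatorname{Map}^{\rm semialg}(Z\times\Delta^\bullet,GL_r(\mathbb C))\big|\to\operatorname{Map}(Z,GL(\mathbb C)).$$
This is an equivalence by (S2). So our map is an isomorphism on homotopy groups in positive degrees, and hence a $\beta$-equivalence. Since $Z$ has finite homotopy type, $(-)^Z$ commutes with inverting $\beta$. Now apply Lemma 2 and (a). ∎

**Lemma 5.** *Let $g_1,\dots,g_l\in\mathcal S(Z)$ have common zero set $V$. Let $R_\bullet\to\mathcal S_\bullet(V)$ be a map of $\mathcal S$-algebras which, on $\pi_0$ in each simplicial degree, is the restriction map*
$$\mathcal S_m(Z)/(g_1,\dots,g_l)\to\mathcal S_m(V).$$
*Then $k(R_\bullet)\to k(\mathcal S_\bullet(V))$ is a $\beta$-equivalence.*

*Proof.* The restriction map is onto by (S1). It also detects units. Indeed, if $h$ has no zero on $V\times\Delta^m$, then $h\bar h+\sum g_i\bar g_i$ has no zero on $Z\times\Delta^m$, so $h$ is a unit modulo the $g_i$.

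Taking determinants, every lift of an invertible matrix is invertible. Thus
$$GL_r(R_m)\to GL_r(\mathcal S_m(V))$$
is onto on components, and its fibre is the group $N_m=1+\Omega^\infty M_r(J_m)$. Here $J_m$ is the fibre of $R_m\to\mathcal S_m(V)$, a connective $\mathcal S_m$-module.

The ring $|\mathcal S_\bullet|$ is zero, because the coordinate $s\in\mathcal S_1$ joins $0$ to $1$. Hence its module $|J_\bullet|$ is zero, and $|N_\bullet|$ is contractible. Now $GL_r(\mathcal S_m(V))$ is the homotopy quotient $GL_r(R_m)/N_m$, and homotopy quotients commute with realization. It follows that
$$|GL_r(R_\bullet)|\simeq|GL_r(\mathcal S_\bullet(V))|.$$
Let $r\to\infty$ and apply Lemmas 3 and 2. ∎

## 5. The transfer, and part (b)

Let $A=\mathbb C[z_1,\dots,z_n]/(f_1,\dots,f_l)$ be any finitely generated commutative algebra, and let $V\subset\mathbb C^n$ be its space of complex points. Evaluating polynomials defines $\varphi:A\otimes\mathcal S_\bullet\to\mathcal S_\bullet(V)$. We obtain a comparison map, natural in $A$,
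$$c_A=\mathrm{ev}_V\circ k(\varphi):K^{\rm st}(A)\to K^{\rm st}(\mathbb C)^V.$$

**Proposition 6.** *The map $k(\varphi)$ is a $\beta$-equivalence. Hence $c_A$ induces an equivalence $K^{\rm top}(A)\simeq KU^V$.*

*Proof.* Regard $\mathbb{CP}^1$ as the semialgebraic set of rank one orthogonal projections of $\mathbb C^2$, and put $M=(\mathbb{CP}^1)^n$. Let $L_j\subset\mathcal S(M)^2$ be the image of the $j$th projection. It is the projective module of sections of the $j$th tautological line bundle. Put
$$
\begin{aligned}
D_\bullet&=A\otimes\mathcal S_\bullet,& D_\bullet(M)&=A\otimes\mathcal S_\bullet(M),\\
D'_\bullet&=\mathcal S_\bullet(V),& D'_\bullet(M)&=\mathcal S_\bullet(V\times M).
\end{aligned}
$$
Let $R_\bullet$ be the Koszul dg algebra over $D_\bullet(M)$ of the linear form
$$\bigoplus_{j=1}^nL_j\otimes_{\mathcal S(M)}D_\bullet(M)\to D_\bullet(M),\qquad L_j\ni(a,b)\mapsto b-z_ja.\tag{2}$$
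Let $R'_\bullet$ be its base change to $D'_\bullet(M)$.

The zero set of (2) in $V\times M$ is the graph of the embedding $V\subset\mathbb C^n\subset M$. Restriction to this graph gives maps
$$R_\bullet\to R'_\bullet\to\mathcal S_\bullet(V).$$

*Step 1: $k(R_\bullet)\to k(R'_\bullet)$ is a $\beta$-equivalence.*

The ring $\pi_0R'_m$ is the quotient of $\mathcal S_m(V\times M)$ by finitely many functions on $V\times M$ that cut out the graph. So Lemma 5 applies to $R'_\bullet\to\mathcal S_\bullet(V)$. It suffices to show that it also applies to $R_\bullet\to\mathcal S_\bullet(V)$.

Consider one factor of $M$, and drop the index $j$. The projection onto the line through $(1,w)$ is
$$\begin{pmatrix}t&\bar v\\ v&1-t\end{pmatrix},\qquad t=\frac1{1+|w|^2},\quad v=tw.$$
Its columns generate $L$. The corresponding relations in $\pi_0R_m$ are
$$v=zt,\qquad 1-t=z\bar v.\tag{3}$$
Since $|v|^2=t(1-t)$, the function $\bar v^3/t$ extends by zero to a semialgebraic function on $\mathbb{CP}^1$. Thus, in $\pi_0R_m$, the element $(1-t)^3=z^3\bar v^3$ is a multiple of $t$. It follows that $t$ is a unit in $\pi_0R_m$.

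We may therefore invert $t_1,\dots,t_n$ before imposing the relations. By (S1), this turns $\mathcal S_m(M)$ into $\mathcal S_m(\mathbb C^n)$, and (3) becomes $z_j=w_j$. Hence
$$\pi_0R_m=\frac{A\otimes\mathcal S_m(\mathbb C^n)}{(z_1-w_1,\dots,z_n-w_n)}
=\frac{\mathcal S_m(\mathbb C^n)}{(f_1(w),\dots,f_l(w))}.$$
The map to $\mathcal S_m(V)$ is restriction, so Lemma 5 applies.

*Step 2: the transfer.*

The algebra $R_0$ is a bounded complex of finitely generated projective $D_0(M)$-modules. Restriction of scalars is therefore a $D_0(M)$-linear functor $\operatorname{Perf}R_0\to\operatorname{Perf}D_0(M)$. Base changing this one functor to $D_\bullet(M)$ and $D'_\bullet(M)$ gives compatible transfer maps, denoted $\rm tr$.

The splitting $\Sigma^\infty_+S^2\simeq\mathbb S\oplus\Sigma^2\mathbb S$ gives a fundamental class for $S^2$ in stable homotopy. Let $[M]\in\pi_{2n}\Sigma^\infty_+M$ be the product of $n$ copies of it. Using the slant product (1) with $[M]$, we obtain a commutative diagram of $ku$-modules
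$$
\begin{array}{ccccccc}
k(D_\bullet)&\to&k(R_\bullet)&\xrightarrow{\rm tr}&k(D_\bullet(M))&\xrightarrow{/[M]}&\Sigma^{-2n}k(D_\bullet)\\
{\scriptstyle k(\varphi)}\downarrow&&\downarrow&&\downarrow&&\downarrow{\scriptstyle k(\varphi)}\\
k(D'_\bullet)&\to&k(R'_\bullet)&\xrightarrow{\rm tr}&k(D'_\bullet(M))&\xrightarrow{/[M]}&\Sigma^{-2n}k(D'_\bullet).
\end{array}\tag{4}
$$

*Step 3: each row of (4) composes to $\pm\beta^n$.*

Extension of scalars followed by restriction is tensor product with the Koszul complex. By additivity, the first two arrows of either row therefore send $x$ to $x\kappa$, where
$$\kappa=\sum_i(-1)^i\Big[\Lambda^i\bigoplus_jL_j\Big]=\prod_j(1-[L_j])\in K_0(\mathcal S(M)).$$
The class $1-[L]$ generates $\widetilde{ku}{}^0(S^2)=\pi_2ku$, so $\kappa/[M]=\pm\beta^n$. By the linearity of (1),
$$(x\kappa)/[M]=x\cdot(\kappa/[M])=\pm\beta^nx.$$

*Conclusion.* Invert $\beta$ in (4). Both horizontal composites and the second vertical arrow become equivalences. The left square then shows that $k(\varphi)[\beta^{-1}]$ is injective on homotopy groups. The remaining rectangle shows that it is surjective. The assertion about $c_A$ follows from Lemma 4. ∎

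**Proof of (b).** Let $F$ be a presheaf of spectra satisfying Zariski descent on separated schemes of finite type. Then $F$ is the right Kan extension of its restriction to affine schemes. To see this, take a finite affine cover $(U_i)$ of $X$. The intersections $U_I$ are affine, and so are their pullbacks to any affine scheme over $X$. Hence both $F$ and the Kan extension have the value $\lim_{I\ne\emptyset}F(U_I)$ on $X$.

Consequently, maps and homotopies between such presheaves extend uniquely from affine schemes, and equivalences are detected there.

The presheaf $K^{\rm top}(\operatorname{Perf}X)$ satisfies Zariski descent by (c) and (K3). The presheaf $KU^{X(\mathbb C)}$ does so by Mayer–Vietoris. Proposition 6 identifies them on affine schemes. ∎

## 6. The Chern character, and part (d)

### Integration

By (S3), a Kähler form over $\mathcal S_m$ determines a generically defined smooth form on each face of $\Delta^m$, including $\Delta^m$ itself. Let $\mathcal F_m$ be the quotient of $\Omega_{\mathcal S_m}$ by the dg ideal of forms that vanish generically on every face.

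Simplicial operators map faces onto faces by affine surjections, so $\mathcal F_\bullet$ is a simplicial commutative dg algebra. We have $\mathcal F_0=\mathbb C$, and $\mathcal F_m^p=0$ for $p>m$.

**Lemma 7.** *Integration defines a map $I:\mathcal F_\bullet\to\mathbb C$ of simplicial commutative algebras in the ∞-category of complexes, with constant target. It is the identity on $\mathcal F_0$.*

*Proof.* We must give an algebra map from $P=|\mathcal F_\bullet|$ to $\mathbb C$. The algebra $P$ is the total complex with the shuffle product. An element $\omega\in\mathcal F_m^p$ has homological degree $m-p\ge0$ and differential
$$d\omega+(-1)^p\sum_i(-1)^i\partial_i^*\omega.$$
So it suffices to give a ring map $H_0P\to\mathbb C$. On $P_0=\bigoplus_m\mathcal F_m^m$, put
$$I(\omega)=\varepsilon_m\int_{\Delta^m}\omega,\qquad\varepsilon_m=(-1)^{m(m+1)/2}.$$
This kills boundaries by Stokes' formula (S3), since $\varepsilon_m=(-1)^m\varepsilon_{m-1}$.

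Let $\omega\in\mathcal F_m^m$ and $\eta\in\mathcal F_q^q$. Their product is $(-1)^{mq}$ times the oriented sum of the restrictions of $\mathrm{pr}_1^*\omega\wedge\mathrm{pr}_2^*\eta$ to the simplices of the shuffle triangulation of $\Delta^m\times\Delta^q$. Since $\varepsilon_{m+q}=(-1)^{mq}\varepsilon_m\varepsilon_q$, Fubini's theorem gives $I(\omega\eta)=I(\omega)I(\eta)$. ∎

### Construction of the character

Let $\mathcal F$ be a commutative dg algebra concentrated in finitely many nonnegative cohomological degrees. It gives two mixed complexes: $(\bigoplus_p\mathcal F^p[p],\,b=0,\,B=d)$, and $\mathcal F$ itself with $b=d$ and $B=0$. For every mixed complex $N$, multiplying $p$-forms by $u^{-p}$ defines an isomorphism
$$\Big(N\otimes\bigoplus_p\mathcal F^p[p]\Big)((u))\ \cong\ (N\otimes\mathcal F)((u)).\tag{5}$$
It is natural and multiplicative in $N$ and $\mathcal F$.

Combining (H1), (5) and Lemma 7 gives maps
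$$K(T\otimes\mathcal S_m)\to HP(T\otimes\mathcal S_m)\to(\operatorname{Mix}(T)\otimes\mathcal F_m)((u))\xrightarrow{I}HP(T).$$
Their realization is a lax symmetric monoidal transformation
$${\rm ch^{st}}:K^{\rm st}(T)\to HP(T).$$
In simplicial degree zero, it is the algebraic Chern character $K(T)\to HN(T)\to HP(T)$. Taking $T=\mathbb C$ gives a ring map $ku\to\mathbb C[u^{\pm1}]$, and ${\rm ch^{st}}$ is $ku$-linear for every $T$.

### Compatibility with complex points

Let $A$ and $V$ be as in §5. The algebra $\Omega_A$ is bounded. A simplex $\sigma\in V_m$ gives a homomorphism $A\to\mathcal S_m$, and hence $\sigma^*:\Omega_A\to\mathcal F_m$. The maps $I\sigma^*$ realize to the integration pairing between chains on $V$ and algebraic forms. Together with the HKR map and (5), this pairing defines a natural $\mathbb C[u^{\pm1}]$-linear map
$$\rho_A:HP(A)\to\Omega_A((u))\to\mathbb C[u^{\pm1}]^V.$$
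For smooth $A$, this is the usual comparison through de Rham cohomology.

**Lemma 8.** *The following square of $ku$-modules commutes, naturally in $A$:*
$$
\begin{array}{ccc}
K^{\rm st}(A)&\xrightarrow{\rm ch^{st}}&HP(A)\\
{\scriptstyle c_A}\downarrow&&\downarrow{\scriptstyle\rho_A}\\
K^{\rm st}(\mathbb C)^V&\xrightarrow{\rm ch^{st}}&\mathbb C[u^{\pm1}]^V.
\end{array}
$$

*Proof.* Pass to the adjoint maps $V_+\wedge K^{\rm st}(A)\to\mathbb C[u^{\pm1}]$. Each is the realization of a family of maps indexed by $\sigma\in V_m$. By naturality of the algebraic Chern character and of HKR, both families begin with
$$K(A\otimes\mathcal S_m)\to(\Omega_A\otimes\mathcal F_m)((u))\xrightarrow{\sigma^*\otimes1}(\mathcal F_m\otimes\mathcal F_m)((u)).$$
The route through $c_A$ then multiplies the two factors and applies $I$. The route through $\rho_A$ applies $I\otimes I$.

These two maps $\mathcal F_\bullet\otimes\mathcal F_\bullet\to\mathbb C$ are homotopic because $I$ is a map of simplicial commutative algebras. The homotopy does not depend on $A$ or $\sigma$. It is linear over the second factor $\mathcal F_\bullet$, so the resulting homotopy in the square is $ku$-linear. ∎

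### Proof of (d)

Apply Lemma 8 to $A=\mathbb C[z^{\pm1}]$ and the class $[z]\in K_1(A)$, and evaluate on the unit circle. The loop $z$ generates $\pi_1GL(\mathbb C)$, so $c_A[z]$ evaluates to $\pm\beta$. The Dennis trace of $[z]$ is $dz/z$, so its Chern character in $\Omega_A((u))$ is $\pm u^{-1}dz/z$. After choosing the sign of $\beta$, we obtain
$${\rm ch^{st}}(\beta)=2\pi i\,u^{-1}.$$
This is a unit. Therefore ${\rm ch^{st}}$ extends uniquely to a $ku$-linear transformation
$${\rm ch^{top}}:K^{\rm top}\to HP.$$
The square in (d) commutes by the description of ${\rm ch^{st}}$ in simplicial degree zero.

For $T=\mathbb C$, we get the ring map $KU\to\mathbb C[u^{\pm1}]$ sending $\beta$ to $2\pi i\,u^{-1}$. A map into a rational spectrum is determined up to homotopy by its effect on homotopy groups. So this is the usual topological Chern character, with $2\pi i\,u^{-1}$ as periodicity generator.

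Now invert $\beta$ in Lemma 8. Under the equivalence of Proposition 6, the composite
$$KU^V\simeq K^{\rm top}(A)\xrightarrow{\rm ch^{top}}HP(A)\xrightarrow{\rho_A}\mathbb C[u^{\pm1}]^V$$
is the usual Chern character of $V$.

It remains to see that $\rho_A$ is an equivalence. Since $V$ has finite homotopy type, its Chern character becomes an isomorphism after tensoring the source with $\mathbb C$. Hence the $\mathbb C$-linear map $\rho_A$ is onto on homotopy groups. By (H2), its source and target have the same finite dimension in each degree. So $\rho_A$ is an equivalence.

This proves (d) for affine schemes. All four functors involved satisfy Zariski descent; for $HP$ this follows from (H1) and (K3). As in the proof of (b), the equivalence $\rho$ and the identification of the Chern characters extend to all separated schemes of finite type. ∎

This completes the proof of the Theorem.

## 7. Two remarks

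**The functor is Blanc's.** This follows by the argument of [AH, §2]. Let $F$ be a presheaf of spectra on affine schemes of finite type, and extend it to all commutative algebras by filtered colimits. The functor $F\mapsto|F(\mathcal S_\bullet)|$ preserves colimits and is symmetric monoidal. By (S2), it sends $\Sigma^\infty_+Y$ to $\Sigma^\infty_+Y(\mathbb C)$, naturally in the affine scheme $Y$. It is therefore Blanc's topological realization. Taking $F=K(T\otimes-)$ identifies our $K^{\rm st}$ and $K^{\rm top}$ with his.

**Connective K-theory gives the same functor.** Blanc also considers a "pseudo-connective" theory $\tilde K^{\rm top}$, built from $\tau_{\ge0}K$. Konovalov [Ko, §6.1] compares the two theories for a class of dg algebras, and remarks that it seems hard to find an example where they differ. Lemma 2 with $j=0$ shows that $\tilde K^{\rm top}(T)\simeq K^{\rm top}(T)$ for every $T$.
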